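# Real curves and the refined invariants of a triple point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Straten conjectured that the coefficients of the refined invariant of a plane curve singularity count real nodal curves, sorted by their number of hyperbolic nodes, in a suitable disc transverse to the δ-constant stratum. This holds for simple singularities, and Göttsche and Shende suggested an extension to all Severi strata. We disprove the conjecture for every branch of multiplicity three with sufficiently large δ-invariant. In fact, no choice of real form and disc makes all the nodal curves real. The proof rests on a two-term asymptotic formula for the trace form of the enumerative problem.

## 1 Introduction

The family $y^2=x^3-3x+\lambda$ has two singular members. At $\lambda=2$ the node is hyperbolic, meaning that it has two real branches. At $\lambda=-2$ it is an isolated real point. If a hyperbolic node is given the weight $\mathsf y$, the two curves add up to $1+\mathsf y$. This is the $\chi_{-\mathsf y}$ genus of the compactified Jacobian of the cuspidal cubic.

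More generally, let $C$ be a rational curve whose only singularity is a plane branch with invariant $\delta$. Let $\Lambda$ be the base of a versal deformation of the singularity, and $\Lambda^\delta\subset\Lambda$ the δ-constant stratum. This stratum has pure codimension $\delta$, and its tangent cone is the linear space determined by the conductor ideal [DH, T].

**Theorem 1** [FGvS]. *The multiplicity of $\Lambda^\delta$ at $[C]$ is the Euler characteristic of the compactified Jacobian $\overline J(C)$.*

So let $D_0$ be a holomorphic disc of dimension $\delta$ through $[C]$, transverse to the tangent cone. Any small holomorphic perturbation $D$ of $D_0$ meets $\Lambda^\delta$ near $[C]$ in $\chi(\overline J(C))$ points, counted with multiplicity. These are the discs we consider, and they need not be linear. When $C$ is real, a disc is called real if it is preserved by conjugation.

Shende [Sh] extended Theorem 1 to the other Severi strata. Göttsche and Shende [GS] refined the resulting multiplicities to classes $N^j_C$, with $N^\delta_C=[\overline J(C)]$, and asked for their enumerative meaning. The evidence pointed to real geometry. Write $\Lambda^{\delta,i}$ for the locus of real curves with $\delta$ nodes, $i$ of them hyperbolic.

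**Theorem 2** [GS, §2.3]. *For a general real disc $D$, the sum $\sum_i(-1)^i\,\#(D\cap\Lambda^{\delta,i})$ depends only on the real singularity.*

The proposed meaning of the individual coefficients is as follows.

**Conjecture 3** (van Straten [vS, Conj. 4.7], as formulated in [GS, §2.2]). *Every singularity has a real form and a real disc $D$ for which*
$$\chi_{-\mathsf y}(N^\delta_C)=\sum_i \mathsf y^i\,\#(D\cap\Lambda^{\delta,i}).$$

This is true for simple singularities, as is its analogue for every $N^j_C$. It is suggested in [GS] that the analogue holds in general.

At $\mathsf y=1$ the conjecture requires a positive answer to a simpler question: *can all the points counted by Theorem 1 be real nodal curves?* We show that they cannot. The failure occurs in the series $y^3=x^q$, which begins with $E_6$ and $E_8$.

**Theorem 4.** *There is a number $\delta_0$ with the following property. Let the singularity of $C$ be a real branch of multiplicity three with $\delta\ge\delta_0$, and let $D_0$ be a real transverse disc. Then every real disc $D$ sufficiently close to $D_0$ meets $\Lambda^\delta$ near $[C]$ either in a curve with a triple point or in a non-real curve.*

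**Corollary 5.** *Conjecture 3, and hence its extension to all $N^j_C$, fails for every branch of multiplicity three with $\delta\geq\delta_0$.*

Indeed, at $\mathsf y=1$ the conjecture provides $\chi(\overline J(C))$ real nodal curves in $D\cap\Lambda^\delta$. By Theorem 1 there is then no room for the point given by Theorem 4.

In Section 2 we reduce Theorem 4 to a statement about polynomial curves with a prescribed expansion at infinity.

**Theorem 6.** *Let $q$ be sufficiently large and prime to $3$. Let*
$$f(x)=x^{q/3}+\sum_{j=1}^{q+2}\tau_j\,x^{(q-j)/3},$$
*where the $\tau_j$ are real and not all zero, and $\tau_j=0$ for $j=3$ and for $j\equiv q \pmod 3$. Then there is a non-real cubic $A=t^3-3ut+v$ such that the expansion of $f(A)$ at $t=\infty$ is a polynomial plus $O(t^{-3})$.*

Counted with multiplicity, there are $(q+1)(q+2)/6$ complex cubics with this last property. In Section 3 we compute the sum of a polynomial $\phi(u,v)$ over them as $q\to\infty$. The answer has a term of order $q$ and a constant term.

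In Section 4 we suppose that all the cubics are real. The term of order $q$ then comes from a positive measure on the discriminant $v^2=4u^3$. Off the discriminant, the constant term comes from a limit of counting measures, so it is atomic. Our formula shows that it also has a non-atomic part, and this is the contradiction.

We close with some related work. A single deformation with the largest possible number of hyperbolic nodes always exists. This is due to A'Campo [A] and Gusein-Zade [GZ] when the branches are real, and to Portilla Cuadrado [PC] in general. Signed counts as in Theorem 2 are also studied in [IKS, Shu]. For the general problem of whether all solutions of an enumerative problem can be real, see [So]. At $\tau=0$ our equations are those of Beauville and [FGvS, Section G], whose ring is studied in [OY]. Testing reality by the trace form goes back to Hermite.

Our bound $\delta_0$ comes from a compactness argument and is not explicit. We do not treat higher multiplicities, and we prove nothing about the conjectures of [GS] on linear systems.

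**Notation.** Throughout, $q\ge4$ is prime to $3$ and $\omega=e^{2\pi i/3}$. A sequence or power series is *lacunary* if its terms of index $j\equiv q\pmod 3$ vanish. Limits $q\to\infty$ are taken within one residue class modulo $3$. The variables $u,v,\tau_j$ have weights $2,3,j$, and $\tau_0=1$. We put $\Delta=v^2-4u^3$.

## 2 Rational curves near a triple point

### 2.1 The equations

For $A=t^3-3ut+v$, expand $A^{k/3}=t^k+\cdots$ at infinity. Let $P_k$ and $Q_k$ be the coefficients of $t^{-1}$ and $t^{-2}$. They are homogeneous polynomials in $u,v$ of weights $k+1$ and $k+2$. For a lacunary $\tau=(\tau_1,\dots,\tau_{q+2})$ put
$$P=\sum_j\tau_jP_{q-j},\qquad Q=\sum_j\tau_jQ_{q-j}.$$
The cubics of Theorem 6 are the points of the scheme $Z(\tau)=\{P=Q=0\}\subset\mathbb C^2$. We write $\operatorname{Tr}\phi$ for the sum of $\phi$ over $Z(\tau)$, with multiplicities, and $N(k)=(k+1)(k+2)/6$.

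**Lemma 7.** *The scheme $Z(\tau)$ has length $N(q)$. If $\phi(u,v)$ is homogeneous of weight $w$, then $\operatorname{Tr}\phi$ is a homogeneous polynomial of weight $w$ in $\tau$. If $J$ is the largest index with $\tau_J\ne0$, the multiplicity of $Z(\tau)$ at the origin is $N(q-J)$.*

*Proof.* Let $k\geq1$ be prime to $3$, and suppose $P_k=Q_k=0$. The polynomial part $B$ of $A^{k/3}$ satisfies $B=A^{k/3}+O(t^{-3})$. Hence the polynomial $3AB'-kA'B$ is $O(t^{-1})$, and so vanishes. Then $B^3=A^k$, which forces $A=t^3$. Thus $P_k,Q_k$ is a regular sequence, of colength $N(k)$. The colength is also $N(k)=0$ for $k=-1,-2$, since $P_{-1}=Q_{-2}=1$.

Taking $k=q$ shows that $\mathbb C[\tau,u,v]/(P,Q)$ is a graded free $\mathbb C[\tau]$-module of rank $N(q)$. This gives the first two statements. For the last, the parts of $P,Q$ of lowest weight in $u,v$ are $\tau_JP_{q-J}$ and $\tau_JQ_{q-J}$. These have no common zero off the origin, so they determine the local multiplicity. ∎

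### 2.2 Rescaling a disc

**Proposition 8.** *Theorem 6 implies Theorem 4.*

*Proof.* In suitable real coordinates, a real branch of multiplicity three has an equation
$$g=y^3-x^q+(\text{terms of higher weight}),$$
where $x,y$ have weights $3,q$ and $\delta=q-1$. The deformation
$$g+\sum_{0\le a\le q-2,\ b\in\{0,1\}}\lambda_{ab}\,x^ay^b$$
is versal. Transversality of a disc means that its Kodaira–Spencer map to the local ring modulo the conductor is bijective. This condition is intrinsic, so it suffices to treat this one deformation.

Give $\lambda_{ab}$ the weight $w_{ab}=3q-3a-qb$. These weights are distinct, and none equals $0$ or $3$. Write $\lambda=(\lambda',\lambda'')$, where $\lambda'$ consists of the coordinates of weight at least $q+3$. The conductor consists of the functions of order at least $2q-2$ on the branch. It therefore contains the monomials belonging to $\lambda''$, and those belonging to $\lambda'$ form a basis of the quotient. So near the origin $D_0$ is a graph $\lambda''=h_0(\lambda')$ with $h_0(0)=0$. Nearby real discs are graphs of real holomorphic maps $h$ close to $h_0$.

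Suppose the conclusion of Theorem 4 fails for a sequence $h\to h_0$. Put
$$\epsilon=\max_{0<w_{ab}\le q+2}|h_{ab}(0)|^{1/w_{ab}}.$$
If $\epsilon=0$, the curve with parameter $(0,h(0))$ has the same form as $g$, so it is a point of $\Lambda^\delta$ with a triple point. Thus $\epsilon>0$, and $\epsilon\to0$.

Rescale all variables by $\epsilon$ according to their weights. The family becomes
$$G=\epsilon^{-3q}g(\epsilon^3x,\epsilon^qy)+\sum\lambda_{ab}x^ay^b,$$
which is holomorphic in $(\epsilon,\lambda)$, including at $\epsilon=0$. The derivatives of $h$ are uniformly bounded near $0$, and the weights of $\lambda'$ exceed those of $\lambda''$. So along a subsequence the rescaled graphs converge locally uniformly to an affine space $\lambda''=\kappa$. Here $\kappa$ is real and nonzero, and its coordinates of negative weight vanish.

Let $C_{\lambda'}$ be the affine curve $G=0$ at $\epsilon=0$, $\lambda=(\lambda',\kappa)$. It has one place at infinity, with expansion $y=\sum_{j\geq0}\tau_jx^{(q-j)/3}$. The coefficients of the equation of weight at most $j$ determine $\tau_1,\dots,\tau_j$, and conversely. In particular $\tau=(\tau_1,\dots,\tau_{q+2})$ depends only on $\kappa$. It is real, and it is lacunary because the equation has no $y^2$ term. Its first nonzero entry has the same weight as the first nonzero coordinate of $\kappa$, and this weight is not $3$.

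The pole orders of regular functions on $C_{\lambda'}$ form the semigroup $\langle3,q\rangle$, which has $q-1$ gaps. So $C_{\lambda'}$ has total δ-invariant $q-1$ exactly when it is rational. It then has a unique parametrization
$$x=A(t)=t^3-3ut+v,\qquad y=B(t)=t^q+\cdots,$$
and $B=f(A)+O(t^{-3})$ shows that $(u,v)\in Z(\tau)$.

Conversely, let $(u,v)\in Z(\tau)$ and let $B$ be the polynomial part of $f(A)$. The image of $(A,B)$ has the prescribed $\tau_1,\dots,\tau_{q+2}$, so its equation has the prescribed coefficients of weight at most $q+2$. These include the vanishing coefficients of $x^{q-1}$ and of $x^ay^2$. Hence the image is some $C_{\lambda'}$. We obtain a bijection, compatible with conjugation, between the points of $Z(\tau)$ and the rational curves $C_{\lambda'}$.

If $\tau_3\neq0$, then $(\tau_1,\tau_2)\neq 0$. A real translation of $x$ removes $\tau_3$, preserves $\tau_1,\tau_2$ and lacunarity, and translates $Z(\tau)$. So in all cases Theorem 6 gives a rational curve $C_{\lambda'}$ with $\lambda'$ not real.

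Near this curve, let $X$ be the locus in $(\epsilon,\lambda)$-space where the total δ-invariant is preserved. It is pulled back from the δ-constant strata of the singular points, so its components have codimension at most $\delta$. The limiting disc has dimension $\delta$ and meets $X$ in an isolated point. Such an intersection persists under perturbation. Hence the rescaled discs eventually meet $X$ in nearby points, which are not real. Undoing the rescaling gives non-real points of $D\cap\Lambda^\delta$ tending to $[C]$, a contradiction. ∎

## 3 Traces in large degree

### 3.1 Critical values as coordinates

Write $u=c^2$. The critical values of $A$ are $r=v-2c^3$ and $r'=v+2c^3$, and $rr'=\Delta$. Put
$$W_k(c,v)=Q_k+cP_k,\qquad W(c,v)=Q+cP.$$
Where $c\ne0$, the scheme $Z(\tau)$ is cut out by $W(c,v)$ and $W(-c,v)$.

For $\zeta\ne0$ and $\eta\notin[1,\infty)$ set, using principal branches,
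$$c=-4^{-1/3}\zeta(1-\eta)^{1/3},\qquad v=\tfrac12\zeta^3(1+\eta),\qquad [\zeta,\eta]:=(c^2,v).$$
Then $r=\zeta^3$ and $r'=\eta\zeta^3$. These are local coordinates. Every point with $u\neq0$ equals $[\zeta,\eta]$ for some $|\eta|\le1$, and this representation is unique if $|\eta|<1$.

Let $\Gamma$ be the arc $\{e^{i\vartheta}:2\pi/3<\vartheta<4\pi/3\}$, oriented counterclockwise. For $\chi\in\Gamma$ we have $\chi(1-\chi^{-3})^{1/3}=-(1-\chi^3)^{1/3}$. So the pairs $(\zeta,\chi^3)$ and $(\chi\zeta,\chi^{-3})$ give the same $v$ and opposite values of $c$. In particular,
$$[\zeta,\chi^3]=[\chi\zeta,\chi^{-3}].\tag{1}$$

For $k\geq-2$ prime to $3$, write $k+2=3n+\varepsilon$ with $\varepsilon\in\{0,1\}$, and put $a=(2\varepsilon-1)/6$.

**Lemma 9.** *We have*
$$W_k=\binom{k/3}{n}c^\varepsilon r^n\,{}_2F_1\!\left(-n,a;2a+1;-\frac{4c^3}{r}\right).$$

*Proof.* With $t=c+s$ we have $A=r+s^2(s+3c)$, and $W_k$ is the coefficient of $s^{-1}$ in $(s+2c)A^{k/3}$. Expand in powers of $r$. For $0\le i\le n$ and $\alpha=i+(\varepsilon-2)/3$, the term containing $r^{n-i}$ is
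$$\binom{k/3}{n-i}r^{n-i}(3c)^{3\alpha+2}\left[\binom{\alpha}{3\alpha+2}+\frac23\binom{\alpha}{3\alpha+1}\right].$$
The bracket equals $\alpha!/\big(3\,(3\alpha+2)!\,(-2\alpha-1)!\big)$, with factorials defined by the gamma function. So the term $i=0$ is $\binom{k/3}{n}c^\varepsilon r^n$, and consecutive terms have ratio
$$\frac{4c^3}{r}\cdot\frac{(n-i)(i+a)}{(i+1)(i+2a+1)}.\qquad∎$$

Note that $-4c^3/r=1-\eta$. Let $\gamma_k$ be the value of $W_k$ at $(\zeta,\eta)=(1,0)$. By the Chu–Vandermonde formula,
$$\gamma_k=(-4^{-1/3})^\varepsilon\binom{k/3}{n}\frac{(a+1)_n}{(2a+1)_n},$$
which is real and nonzero.

**Lemma 10.** *Fix $j\not\equiv q \pmod 3$, put $k=q-j$, and let $q\to\infty$.*

(a) *Uniformly for $|\eta|\le1+2/q$ and $q|1-\eta|$ larger than a fixed constant,*
$$W_k=\gamma_k\,\zeta^{k+2}(1-\eta)^{1/6}\left(1+O\Big(\frac1{q|1-\eta|}\Big)\right).$$

(b) *Put $c=(3v/4q)^{1/3}\sigma$. Then $q^{1/6}\gamma_k^{-1}v^{-(k+2)/3}W_k$, which depends only on $\sigma$, converges locally uniformly to a nonzero multiple of*
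$$M_\varepsilon(\sigma)=\sigma^\varepsilon e^{-\sigma^3/2}\,{}_1F_1(a;2a+1;\sigma^3).$$

*Proof.* Part (b) follows termwise from Lemma 9. Here we use that $(2a+1)_n/(a+1)_n$ is asymptotic to a nonzero multiple of $n^a$, and that $\varepsilon/3-a=1/6$.

For (a) we use Darboux's method [Sz, §8.4]. Let $G_n(\eta)$ be the coefficient of $x^n$ in $(1-x)^{-a-1}(1-\eta x)^{-a}$. A standard generating function gives
$$G_n(\eta)=\frac{(2a+1)_n}{n!}\,{}_2F_1(-n,a;2a+1;1-\eta).$$
Thus $W_k=\gamma_k\zeta^{k+2}(1-\eta)^{\varepsilon/3}G_n(\eta)/G_n(0)$. Since $G_n(0)\asymp n^a$, we must show that
$$G_n(\eta)=G_n(0)(1-\eta)^{-a}+O\big(n^{a-1}|1-\eta|^{-a-1}\big).$$

For $|\eta|\le1/2$ this is the usual Darboux estimate, as $x=1$ is the only singularity in $|x|<2$. Otherwise put $x=e^s$ and $L=-\log\eta$. Then $|L|\asymp|1-\eta|$ and $-2/q\le\operatorname{Re}L\le\log2$.

Cut the $s$-cylinder along parallel rays from $0$ and from $L$, in the direction $e^{\pm i\pi/4}$, with the sign opposite to that of $\operatorname{Im}L$. When $q|L|$ is large, the cuts are at distance at least $|L|/2$. Deform Cauchy's integral for $G_n$ into two loops, running at distance $1/n$ around the cuts.

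On and inside the first loop, $|1-\eta x|\gtrsim|L|$. Hence
$$(1-\eta x)^{-a}=(1-\eta)^{-a}+O\big(|s|e^{|s|}|L|^{-a-1}\big).$$
The first summand contributes exactly $G_n(0)(1-\eta)^{-a}$. The second contributes at most a constant times
$$|L|^{-a-1}\int|s|^{-a}e^{-n|s|/2}\,|ds|=O(n^{a-1}|L|^{-a-1}).$$
On the second loop $|1-x|\gtrsim|L|$, and $|\eta|^n$ is bounded. The same bound therefore applies, with $s-L$ in place of $s$. ∎

### 3.2 The trace formula

We replace the $\tau_j$ by the parameters
$$e_j=\tau_j\,\gamma_{q-j}/\gamma_q,$$
with $e_j=0$ if $j\equiv q \pmod 3$ or $j>q+2$. Define $E$ and $s_j$ by
$$E(z)=\sum_{j\ge0}e_jz^j,\qquad -\frac{zE'(z)}{E(z)}=\sum_{j\geq1}s_jz^j.$$
Thus $s_j$ is a polynomial of weight $j$ in $e_1,\dots,e_j$, independent of $q$. If the degree of $E$ is bounded, Lemma 10(a) gives
$$\frac{W}{\gamma_q\,\zeta^{q+2}(1-\eta)^{1/6}}=\sum_je_j\zeta^{-j}\left(1+O\Big(\frac1{q|1-\eta|}\Big)\right).\tag{2}$$

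For $\phi$ homogeneous of weight $w$, and $\xi/\zeta\notin\overline\Gamma$, put
$$b_j=\frac1{2\pi i}\int_\Gamma\phi[1,\chi^3]\,\chi^{-j}\frac{d\chi}{\chi},\qquad
I_m(\zeta,\xi)=\frac1{2\pi i}\int_\Gamma\phi[\zeta,\chi^3]\frac{X^m}{1-X}\frac{d\chi}{\chi},\quad X=\frac{\xi}{\chi\zeta}.$$
By (1), $\phi[1,\chi^{-3}]=\chi^{-w}\phi[1,\chi^3]$. The substitution $\chi\mapsto1/\chi$ therefore shows that $b_j=b_{w-j}$. It also turns $I_m(\xi,\zeta)$ into the integral defining $I_m(\zeta,\xi)$ with $X^m$ replaced by $-X^{w-m+1}$. So for $2m\le w$,
$$I_m(\zeta,\xi)+I_m(\xi,\zeta)=\sum_{j=m}^{w-m}b_j\,\zeta^{w-j}\xi^j.\tag{3}$$

**Theorem 11.** *Let $\phi$ be homogeneous of weight $w$ and divisible by $u^2$. As $q\to\infty$,*
$$\operatorname{Tr}\phi-\Big(\frac q3+\frac12\Big)\phi[1,0]\,s_w\ \longrightarrow\ \frac12\sum_{j=1}^{w-1}b_j\,s_js_{w-j},$$
*coefficient by coefficient as polynomials in $e_1,\dots,e_w$.*

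*Proof.* Fix $J\geq w$ with $J\not\equiv q\pmod 3$. By Lemma 7 both sides lie in a fixed finite-dimensional space of polynomials. It therefore suffices to prove convergence pointwise on a nonempty open set of complex lacunary polynomials $E$ of degree $J$.

We take the set of $E=\prod_{i=1}^J(1-\zeta_iz)$ for which the $|\zeta_i|$ are distinct. To see that it is nonempty, suppose otherwise. Then near $1+z^J$ some ratio $\zeta_i/\zeta_l$ has constant modulus, so it is a constant $\theta\neq1$ with $\theta^J=1$. Applying this to $1+\epsilon z^j+z^J$ gives $\theta^j=1$ for all $j\le J$ with $j\not\equiv q$. These $j$ have no common factor, a contradiction.

Fix such an $E$. We may pass freely to subsequences of $q$.

*Step 1: the points of $Z(\tau)$ stay bounded.* Suppose that a sequence of them tends to infinity. Rescale so that $\max(|r|,|r'|)=1$. Then $e_j\to0$ for $j\geq1$. If $q|c|^3\to\infty$, equation (2) shows that $W\neq0$, which is impossible.

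So we may assume that $qc^3$ is bounded. Then $|v|\to1$, and by Lemma 10(b) a multiple of $W$ converges to $M_\varepsilon$, with $\varepsilon$ determined by $k=q$. Since $Q$ and $cP$ are the even and odd parts of $W$, the entire functions
$$M_\varepsilon(\sigma)+M_\varepsilon(-\sigma),\qquad \big(M_\varepsilon(\sigma)-M_\varepsilon(-\sigma)\big)/\sigma$$
have a common zero. It is not $\sigma=0$, because $M_0(0)=M_1'(0)=1$.

Hence $F(x)={}_1F_1(a;2a+1;x)$ vanishes at both $x$ and $-x$ for some $x\ne0$. Kummer's transformation gives
$$xF'(x)=a\big(e^xF(-x)-F(x)\big).$$
So $F$ has a double zero at a regular point of its second order differential equation. This is impossible.

*Step 2: reduction to one variable.* Choose a large constant $K$, and let
$$\Omega=\{|\eta|<1+2/q,\ q|1-\eta|>K\}.$$
By (2), for $\eta\in\Omega$ the equation $W=0$ has exactly $J$ nonzero roots $\zeta=\xi_i(\eta)$. They are simple and holomorphic in $\eta$, and
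$$\xi_i(\eta)=\zeta_i+O\Big(\frac1{q|1-\eta|}\Big).$$
The definition of $\gamma_k$ gives $\xi_i(0)=\zeta_i$ exactly. By Cauchy's estimate on discs of radius $1/q$, we have $\xi_i'=O(1/|1-\eta|)$ for $|\eta|\le1$ and $q|1-\eta|\geq2K$.

Along $\zeta=\xi_i(\eta)$ define holomorphic functions
$$H_i(\eta)=\frac{W(-c,v)}{\gamma_q\zeta^{q+2}},\qquad \phi_i(\eta)=\phi[\xi_i(\eta),\eta].$$
The points of $Z(\tau)$ with $\eta\in\Omega$ are the zeros of the $H_i$, with the same multiplicities. Since $u^2$ divides $\phi$, in the range just mentioned we have
$$\phi_i=O(|1-\eta|^{4/3}),\qquad \phi_i'=O(|1-\eta|^{1/3}).\tag{4}$$

On the unit circle write $\eta=\chi^3$ with $\chi\in\Gamma$. Applying (2) at $(\chi\xi_i,1/\eta)$ gives
$$H_i=\chi^{q+2}(1-1/\eta)^{1/6}\,E\Big(\frac1{\chi\zeta_i}\Big)(1+\rho_i),\qquad \rho_i=O\Big(\frac1{q|1-\eta|}\Big).\tag{5}$$
Here $E(1/\chi\zeta_i)$ does not vanish on $\overline\Gamma$, because the $|\zeta_l|$ are distinct. We take $K$ large enough that $|\rho_i|\le1/2$.

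*Step 3: closing the contour.* Regard $q^{1/6}H_i$ as a function of $y=q(1-\eta)$. By Lemma 10(b) these functions are uniformly bounded on compact subsets of the connected domain $\{|y|>K,\ \operatorname{Re}y>-1\}$. Along a subsequence they converge, and by (5) the limits are not identically zero. Choose $K'>2K$ so that no limit vanishes on $\{|y|=K',\ \operatorname{Re}y\ge0\}$, and put
$$\mathcal D=\{|\eta|<1,\ q|1-\eta|>K'\}.$$
The boundary of $\mathcal D$ consists of a long arc of the unit circle and a short arc around $1$. On the short arc, $\int|d\log H_i|=O(1)$ and $\phi_i=O(q^{-4/3})$.

By Lemma 7, only $N(q)-N(q-J)=O(q)$ points of $Z(\tau)$ lie off the origin. At those with $u=0$ or $q|1-\eta|\le K'$, Step 1 gives $\phi=O(q^{-4/3})$. Together they contribute $o(1)$ to the trace. By (5), none of the others has $|\eta|=1$. Therefore
$$\operatorname{Tr}\phi=\sum_i\frac1{2\pi i}\oint_{\partial\mathcal D}\phi_i\,d\log H_i+o(1),$$
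and the short arc contributes $o(1)$.

*Step 4: evaluation.* On the long arc, (5) gives
$$d\log H_i=\varpi+d\log E(1/\chi\zeta_i)+d\log(1+\rho_i),\qquad
\varpi=\Big(\frac q3+\frac12\Big)\frac{d\eta}{\eta}+\frac{d\eta}{6(\eta-1)}.$$
The integral of $|\varpi|$ over the short arc is $O(1)$. So we may integrate $\phi_i\varpi$ over all of $\partial\mathcal D$, which gives $(\frac q3+\frac12)\phi[\zeta_i,0]$. The sum of these terms is $(\frac q3+\frac12)\phi[1,0]s_w$.

The term with $\rho_i$ contributes $O(1/q)$, by integration by parts and (4). By dominated convergence the middle term tends to $\sum_lI_1(\zeta_i,\zeta_l)$. Summing over $i$ and applying (3) completes the proof. ∎

**Example 12.** Let $q\equiv1\pmod3$, $E=1-z^2$ and $\phi=4^{4/3}u^2$. Solving the equations directly, the left side in Theorem 11 is $0.9977\ldots$ for $q=4$ and $0.9835\ldots$ for $q=7$. The limit is $\frac23\binom{4/3}{2/3}\approx0.974$.

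## 4 Real solutions

We now prove Theorem 6. Suppose that it fails for infinitely many $q$, which we may take in one residue class. For each of them we have a real lacunary $\tau\neq0$ with $\tau_3=0$, such that all points of $Z(\tau)$ are real. Let $\mu_q$ be the counting measure of $Z(\tau)$ on $\mathbb R^2$, with multiplicities. We may rescale $u,v,\tau$ by a positive number according to their weights.

### 4.1 Passing to a limit

**Lemma 13.** *After rescaling and passing to a subsequence, every $e_j$ converges, and the limits for $j\geq1$ are not all zero.*

*Proof.* Put $\ell_J=\max_{1\le j\le J}|e_j|^{1/j}$. If $\ell_8=0$, then $\operatorname{Tr}(u^2+v^2)=0$ by Lemma 7. So $Z(\tau)$ is supported at the origin, contrary to the last statement of that lemma. Hence $\ell_8>0$.

It suffices to show that $\ell_J/\ell_8$ is bounded for each even $J>8$ with $J\equiv q\pmod3$. We can then normalize $\ell_8=1$ and take a diagonal subsequence.

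If the ratio is unbounded, normalize $\ell_J=1$. Along a subsequence $\ell_8\to0$ and $e_1,\dots,e_J$ converge. In the limit, let $j$ be the first index with $s_j\neq0$. Then $e_j=-s_j/j\ne0$. Since $e_J=0$ by lacunarity, we have $9\le j<J$.

Put $k=\lfloor j/2\rfloor+1$ and $i=j-k$. Then $i\geq4$, $2i<j$ and $2k\le J$. Choose monomials $\psi_i,\psi_k$ of weights $i,k$, both divisible by $u$. Because $Z(\tau)$ is real,
$$(\operatorname{Tr}\psi_i\psi_k)^2\le\operatorname{Tr}\psi_i^2\cdot\operatorname{Tr}\psi_k^2.$$
Dividing by $q^2$ and applying Theorem 11 gives $s_j^2\le s_{2i}s_{2k}=0$, a contradiction. ∎

From now on $E$, $e_j$ and $s_j$ denote the limits. So $E$ is a real lacunary formal power series, with $e_3=0$ and $E\neq1$.

We will use the following standard fact twice. If all moments of a sequence of positive measures on $\mathbb R^2$ converge, then a subsequence converges weakly to a measure which has the limiting moments.

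### 4.2 The leading term

By Theorem 11, this fact applies to the measures $\frac3q u^2\mu_q$. In the limit $\Delta^2$ has integral zero. So the limit is supported on the real curve $\Delta=0$, which is parametrized by $\zeta\mapsto[\zeta,0]$ with $\zeta\in\mathbb R$. Dividing by $u^2$ off the origin gives a positive measure $\nu$ on $\mathbb R\setminus\{0\}$ with $\int\zeta^4d\nu<\infty$. Integrating nonconstant monomials gives
$$s_j=\int\zeta^j\,d\nu(\zeta)\qquad(j\geq6).\tag{6}$$

**Lemma 14.** *The measure $\nu$ has bounded support.*

*Proof.* We use the Markov–Krein transform (see [Ke]). Choose $R$ with $\nu\{|\zeta|>R\}<1$. Restrict $\nu$ to this set, and add an atom at $0$ to obtain a probability measure $\nu_1$. The function
$$x\mapsto\exp\int\log(x-\zeta)\,d\nu_1(\zeta)$$
maps the upper half plane to itself. As $x\to i\infty$ it has the asymptotic expansion $xE_1(1/x)$, where
$$E_1(z)=\exp\Big(-\sum_{j\ge1}\frac{z^j}{j}\int\zeta^jd\nu_1\Big).$$
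By the Hamburger–Nevanlinna theorem [Ak, §3.2], there are a real number $a_1$ and a positive measure $\sigma$ on $\mathbb R$ with
$$E_1(z)=1-a_1z-\sum_{j\geq2}z^j\int t^{j-2}d\sigma(t).$$

By (6), the logarithm of $E/E_1$ converges near $0$. So $E/E_1=\sum\alpha_iz^i$ with $\alpha_0=1$ and $|\alpha_i|\le M^i$ for some $M>0$. For $J\geq 2$ even and congruent to $q$ modulo $3$, lacunarity gives
$$0=e_J=\alpha_J-a_1\alpha_{J-1}-\int\sum_{i=0}^{J-2}\alpha_it^{J-2-i}\,d\sigma(t).$$
The integrand is at least $t^{J-2}/2$ for $|t|\geq3M$, and is $O((3M)^J)$ elsewhere. Thus
$$\int_{|t|\geq3M}t^{J-2}d\sigma=O((3M)^J)$$
for arbitrarily large even $J$. It follows that $\sigma$ has bounded support. Then $E_1$ and $E$ converge near $0$, and the $s_j$ grow at most geometrically. The lemma follows from (6). ∎

### 4.3 The constant term

**Proposition 15.** *The measure $\nu$ is zero.*

*Proof.* Consider the function
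$$S(z)=\sum_{j=1}^5s_jz^j+\int\frac{(\xi z)^6}{1-\xi z}\,d\nu(\xi).$$
By Lemma 14 it is analytic along the line $\omega\mathbb R$, including at $0$, where its Taylor series is $\sum s_jz^j$. On this line it is $O(1+|z|^6)$.

Let $\phi$ be homogeneous of weight $w$ and divisible by $u^2\Delta^4$. Then $\phi[1,0]=0$. Theorem 11, equation (6) and the symmetry $b_j=b_{w-j}$ give
$$\lim\operatorname{Tr}\phi=\sum_{j=1}^5s_j\int b_j\zeta^{w-j}d\nu(\zeta)+\frac12\iint\sum_{j=6}^{w-6}b_j\zeta^{w-j}\xi^j\,d\nu(\zeta)\,d\nu(\xi).\tag{7}$$

The function $\chi\mapsto\phi[\zeta,\chi^3]$ is holomorphic in the unit disc and continuous on its closure. It vanishes to order at least $12$ at $0$. We may therefore move $\Gamma$ to the path which runs along radii from $\omega$ to $0$ to $\omega^2$. For real $\zeta\ne0$ and $1\le j\le5$ this gives
$$b_j\zeta^{w-j}=\frac1\pi\int_0^1\phi[\zeta,t^3]\,\operatorname{Im}\Big(\frac{\omega}{t\zeta}\Big)^j\,\frac{dt}t.$$
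In the same way, for real nonzero $\zeta,\xi$ with $\xi\neq-\zeta$,
$$I_6(\zeta,\xi)=\mathbf 1_{-1<\xi/\zeta<0}\ \phi\big(p(\zeta,\xi)\big)+\frac1\pi\int_0^1\phi[\zeta,t^3]\,\operatorname{Im}\frac{(\omega\xi/t\zeta)^6}{1-\omega\xi/t\zeta}\,\frac{dt}t.$$
The first term is the residue at $\chi=\xi/\zeta$. In it, $p(\zeta,\xi)$ denotes the real point $(u,v)$ with critical values $\zeta^3$ and $\xi^3$.

By (3) we obtain a formula for the inner sum in (7), which extends by continuity to $\xi=-\zeta$. The result is
$$\lim\operatorname{Tr}\phi=\frac12\iint_{\zeta\xi<0}\phi\big(p(\zeta,\xi)\big)\,d\nu(\zeta)\,d\nu(\xi)
+\frac1\pi\int\!\!\int_0^1\phi[\zeta,t^3]\,\operatorname{Im}S\Big(\frac{\omega}{t\zeta}\Big)\frac{dt}t\,d\nu(\zeta).\tag{8}$$
The factor $\Delta^4$ equals $(\zeta\xi)^{12}$ in the first integral and $\zeta^{24}t^{12}$ in the second, so both converge absolutely.

Write $\phi=u^2\Delta^4\psi$. The two terms of (8) are then $\int\psi\,d\beta_-$ and $\int\psi\,d\beta_+$, for finite signed measures $\beta_\pm$ of compact support on $\mathbb R^2$. The measure $\beta_-$ is carried by $\{\Delta<0\}$. The measure $\beta_+$ is carried by the open set
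$$U=\{u>0,\ \Delta>0\}.$$
Moreover $\beta_+$ has no atoms. Indeed, it is the image under the injective map $(\zeta,t)\mapsto[\zeta,t^3]$ of a measure with a density relative to $d\nu\,dt$.

On the other hand, a subsequence of the positive measures $u^2\Delta^4\mu_q$ converges weakly to a measure $\beta$ with the moments (8). These moments grow at most geometrically, so $\beta$ has compact support. By the Weierstrass approximation theorem, $\beta=\beta_-+\beta_+$.

On a compact subset of $U$, the function $u^2\Delta^4$ is bounded below by a positive constant. Since $\operatorname{Tr}(u^2\Delta^4)$ is bounded, the number of points of $Z(\tau)$ in that subset is bounded independently of $q$. Hence $\beta|_U$ is purely atomic. But $\beta|_U=\beta_+$ has no atoms, so $\beta_+=0$.

Suppose that $\nu\neq0$. Then for some real $\zeta\ne0$ we have $\operatorname{Im}S(\omega/t\zeta)=0$ for almost all $t\in(0,1)$. By analyticity $\operatorname{Im}S$ vanishes on the whole line $\omega\mathbb R$. Its Taylor series then shows that $s_j=0$ whenever $3\nmid j$. In particular $\int\zeta^8d\nu=s_8=0$, a contradiction. ∎

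*Proof of Theorem 6.* By Proposition 15 and (6), $E=e^{h}$ for a polynomial $h$ of degree at most $5$ with $h(0)=0$. Lacunarity says that
$$E(z)+\omega^{-q}E(\omega z)+\omega^{-2q}E(\omega^2z)=0.$$
So the entire function $E(\omega z)/E(z)$ omits the values $0$ and $-\omega^q$, and is constant. Thus $h(\omega z)=h(z)$, which gives $h=e_3z^3=0$. This contradicts $E\neq1$. ∎

By Proposition 8, this also proves Theorem 4 and Corollary 5.
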